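\documentclass[11pt,a4paper]{llncs}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\hit{\mathcal{H}}
\newcommand\pp{\mathcal{P}}
\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\rr{\mathbb{R}}

\begin{document}

\mainmatter
\title{Hitting Sets and Arithmetic Circuit Lower Bounds by Counting Sign Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hitting sets from sign changes}
\maketitle

\begin{abstract}
Koiran proved that roots of unity give small hitting sets for the polynomials
$\sum_{j=0}^t c_j X^{\alpha_j}(a+bX)^{\beta_j}$, and deduced that
$\prod_{i=1}^{2^n}(X^i-1)$ has no short representation of this kind.
His proof relies on heights of algebraic numbers and on a theorem of Amoroso
and Zannier. We give a short, self-contained proof of both results, with
bounds at least as good as the original ones. The main step is a count of sign
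changes along a periodic Horner scheme, and no algebraic number theory is
needed. The lower bound obtained in this way holds for arbitrary real
coefficients, whatever their size.
\end{abstract}

\section{Introduction}

A finite set $\hit$ is a \emph{hitting set} for a class of polynomials if the
only member of the class that can vanish on all of $\hit$ is the zero
polynomial. Such a set provides a black-box identity test. As Heintz and
Schnorr observed~\cite{HS82}, it also provides a lower bound, since a nonzero
polynomial that vanishes on $\hit$ must lie outside the class.
Koiran~\cite{Koi09} carried out this program for the polynomials
\begin{equation} \label{expression}
f=\sum_{j=0}^t c_j X^{\alpha_j}(a+bX)^{\beta_j}
\end{equation}
with rational $a$, $b$ and $c_j$. The exponents may be huge, so $f$ cannot be
expanded efficiently.

In this paper we reprove his results by an elementary method. Unless otherwise
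stated, $a$, $b$ and the $c_j$ are real numbers. The exponents are nonnegative
integers, and $d$, $d'$ are integers such that $\alpha_j\le d$ and
$\beta_j\le d'$ for all~$j$. We assume $t\ge1$: a single nonzero term has only
real roots, so it is hit by any nonreal point.

\subsection{Lower Bound Statement}

Here is the lower bound in its simplest form.

\begin{theorem} \label{simple_lb}
If a nonzero multiple of $\prod_{i=1}^N (X^i-1)$ can be written in the
form~\eqref{expression}, then $N=O(t^2\log(d+d'+t))$. The implied constant is
absolute.
\end{theorem}

In particular, a representation of $\prod_{i=1}^{2^n}(X^i-1)$ needs
exponentially many terms or exponents of exponential bit size. Theorem~1
of~\cite{Koi09} reaches such a conclusion only when the $c_j$ are rational
numbers of small bit size. The two precise results of that paper, the Hitting
Set Construction and the Main Lower Bound, are proved below with their
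original constants as Corollary~\ref{original_hit} and Theorem~\ref{main}.

\subsection{Main Ideas and Connections to Previous Work}

We have to show that a nonzero $f$ is divisible by $X^p-1$ for few primes~$p$.
The proof in~\cite{Koi09} bounds the height of $a+b\theta$ from below for roots
of unity $\theta$, using~\cite{AmZan00} and an analysis of exceptional cases.
It feeds this bound into a gap theorem in the style of
Lenstra~\cite{Len99,KaKoi06}, cuts $f$ at the gaps, expands the pieces, and
applies a hitting set for sparse polynomials.

Our proof replaces these steps by one count. Suppose that $ab\ne0$ and that
$X^n-1$ divides $f$. We reduce the $\alpha_j$ modulo $n$, run Horner's rule
in $X$ around the resulting cycle of length $n$, and look at the intermediate
results as polynomials in $Y=a+bX$. Multiplying a nonzero polynomial by $X$
creates at least one sign change, while each of the $t+1$ terms destroys at
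most two. After a full turn we are back where we started, so at most $2t+2$
intermediate results are nonzero. Between two zeros we find an exact identity
among terms of $f$, unless $n$ divides a nonzero integer close to some
$\alpha_j-\alpha_0$. Few primes can do that.

Counting sign changes is an old tool for these polynomials. The closest work
is by Avenda\~no~\cite{Aven09}, who followed sign changes through Horner's rule
to bound the number of real roots of~\eqref{expression} by $O(t)$; see
also~\cite{BEH17}. His bound counts multiplicities away from $0$ and $-a/b$.
Applied at $X=1$, it already gives a lower bound for $\prod_i(X^i-1)$ when
$a+b\neq0$, but it says nothing there when $a+b=0$, and it does not show that
roots of unity form a hitting set. D'Angelo, Kos and Riehl~\cite{DKR03} and
Lebl and Peters~\cite{LP11} bound the degree of exact identities on a line by
studying signs in the quotient by a linear form, and \cite{LP11} compares sign
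changes in successive rows of that quotient. Our count is a periodic version
of these arguments, and this adaptation is the new point. Chattopadhyay,
Grenet, Koiran, Portier and Strozecki~\cite{CGKPS13} used Wronskians to remove
heights from the non-black-box identity test of~\cite{KaKoi05}. Their gap
theorem concerns exact identities rather than divisibility by $X^n-1$. We are
not aware of an earlier proof of the hitting set theorem that avoids heights.

\subsection{Organization of the Paper}

Section~\ref{background} recalls two facts about sign changes.
Section~\ref{divisibility} contains the main argument,
Proposition~\ref{cyclic}, and treats the degenerate case $ab=0$. The hitting
sets follow in Section~\ref{hitting} and the lower bounds in
Section~\ref{lb_section}. Section~\ref{remarks} collects a few comments.

\section{Background on Sign Changes} \label{background}

For $h\in\rr[Y]$, list the nonzero coefficients of $h$ by increasing degree,
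and let $S(h)$ be the greatest length of a subsequence with alternating signs.
Thus $S(0)=0$, and for $h\neq0$ the number of sign changes is $S(h)-1$.
Part~(i) of the next lemma appears in~\cite{Aven09}. Part~(ii) is the classical
step in the proof of Descartes' rule of signs, usually credited to Segner.

\begin{lemma} \label{signs}
Let $g,h\in\rr[Y]$.
\begin{itemize}
\item[(i)] If $g$ has at most $k$ monomials, then $S(g+h)\ge S(h)-2k$.
\item[(ii)] If $a>0$ and $h\ne0$, then $S((Y-a)h)\ge S(h)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to modify one coefficient. If it occurs in a longest
alternating subsequence, delete it from that subsequence together with one
neighbor, if there is any. What remains still alternates.

(ii) Write $h=\sum_e h_eY^e$, with $h_{-1}=0$. The nonzero coefficients form
$S(h)$ maximal runs of constant sign. If a run begins in degree $e$, then
$h_{e-1}$ is zero or has the sign of $-h_e$. The coefficient $h_{e-1}-ah_e$ of
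$Y^e$ in $(Y-a)h$ therefore has the sign of $-h_e$. These $S(h)$ coefficients
alternate. The leading coefficient of $(Y-a)h$ has the sign of the last run of
$h$, so it extends the alternation.\qed
\end{proof}

\section{Divisibility by $X^n-1$} \label{divisibility}

Call the representation~\eqref{expression} \emph{reduced} if no subsum
containing the term $j=0$ is identically zero. Any representation of a nonzero
$f$ can be made reduced: choose a minimal set of terms with sum $f$, replace
the other $c_j$ by $0$, and renumber so that the term $j=0$ is a chosen one.
In this section $n\geq1$, and congruences between integers are modulo $n$.

\begin{proposition} \label{cyclic}
Suppose that~\eqref{expression} is reduced and that $ab\neq0$. If $X^n-1$
divides $f$, then $n$ divides a nonzero integer $\alpha_j-i$ with
$1\le j\le t$ and $|i-\alpha_0|\le 2t+2$.
\end{proposition}

\begin{proof}
If $n\le2t+2$, at least two of the $4t+5$ allowed values of $i$ are congruent
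to $\alpha_1$, and we are done. So let $n>2t+2$. We may assume $a>0$, by
changing the signs of $a$, $b$ and the $c_j$ with $\beta_j$ odd. Put $Y=a+bX$,
so that $\rr[X]=\rr[Y]$, and always compute $S$ in the variable $Y$. For
$i\in\zz$ define
\[
F_i=\sum_{j:\ \alpha_j\equiv i}c_jY^{\beta_j},
\qquad
R_i=\frac{F_i+XF_{i+1}+\dots+X^{n-1}F_{i+n-1}}{1-X^n}.
\]
Both sequences have period $n$. Modulo $X^n-1$ the numerator of $R_i$ equals
$X^{-i}f=0$, so $R_i$ is a polynomial. Since $F_{i+n}=F_i$, we have
\begin{equation} \label{horner}
R_i=F_i+XR_{i+1}.
\end{equation}

Let $k_i$ be the number of indices $j$ with $\alpha_j\equiv i$. Let
$\varepsilon_i=1$ if $R_i\ne0$, and $\varepsilon_i=0$ otherwise. As
$X=(Y-a)/b$, Lemma~\ref{signs} applied to~\eqref{horner} gives
\[
S(R_i)\ \ge\ S(R_{i+1})+\varepsilon_{i+1}-2k_i .
\]
Add these inequalities over one period. The values of $S$ cancel, leaving
\[
\sum_{i=1}^n\varepsilon_i\ \le\ 2\sum_{i=1}^n k_i\ =\ 2t+2 .
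\]

Any $2t+3$ consecutive indices are distinct modulo $n$, so $R_i=0$ for one of
them. Hence there are $u$ and $v$ with $R_u=R_v=0$ and
\[
\alpha_0-(2t+2)\le u\le\alpha_0<v\le\alpha_0+2t+3 .
\]
Iterating~\eqref{horner} yields
\begin{equation} \label{window}
\sum_{u\le i<v}X^{i-u}F_i=R_u-X^{v-u}R_v=0 .
\end{equation}
Suppose that, for $u\le i<v$, the congruence $\alpha_j\equiv i$ always implied
$\alpha_j=i$. Then~\eqref{window} would say that the terms of $f$ with
$u\le\alpha_j<v$ add up to zero. This is impossible, because the term $j=0$ is
among them. So $n$ divides some nonzero $\alpha_j-i$ with $u\le i<v$. Finally
$|i-\alpha_0|\le2t+2<n$, which also rules out $j=0$.\qed
\end{proof}

When $ab=0$, each term of~\eqref{expression} is a monomial $m_jX^{e_j}$, with
$e_j=\alpha_j$ if $b=0$ and $e_j=\alpha_j+\beta_j$ otherwise. Part~(i) below is
the usual argument for sparse polynomials, as in~\cite{BHLV09}. Part~(ii) is a
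rational case of the gap argument of~\cite{CKS99,Len99}. The lower bounds do
not need it. Its only purpose is to remove $d'$ from the size of the hitting
set when $a=0$ and $b\neq\pm1$, as is done in~\cite{Koi09}.

\begin{proposition} \label{monomial}
Suppose that~\eqref{expression} is reduced, that $ab=0$, and that $X^n-1$
divides $f$.
\begin{itemize}
\item[(i)] There is an index $j\geq1$ such that $e_j-e_0$ is a nonzero multiple
of $n$.
\item[(ii)] If $b\in\qq\setminus\{0,\pm1\}$ and the $c_j$ are integers with
$|c_j|\le M$, this index can be chosen so that
$|\beta_j-\beta_0|\le t\log_2((t+1)M)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The $m_j$ with $e_j\equiv e_0$ add up to zero. Among their indices, take a
minimal set $J$ such that $0\in J$ and $\sum_{j\in J}m_j=0$. The representation
is reduced, so $e_j\ne e_0$ for some $j\in J$.

(ii) Here $m_j=c_jb^{\beta_j}$. It suffices to show that two consecutive values
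$\beta<\gamma$ taken by $\beta_j$ on $J$ satisfy $2^{\gamma-\beta}\le(t+1)M$.
For this we may assume $|b|>1$, replacing $b$ by $1/b$ and each $\beta_j$ by
$-\beta_j$ if necessary. Write $b=r/s$ in lowest terms, so that $|r|\ge2$, and
consider
\[
x=\sum_{j\in J,\ \beta_j\le\beta}c_j(s/r)^{\beta-\beta_j}
 =-\sum_{j\in J,\ \beta_j\ge\gamma}c_j(r/s)^{\beta_j-\beta}.
\]
One of these two sums contains the index $0$, so $x\neq0$ by minimality of $J$.
The denominator of $x$ divides a power of $r$ and a power of $s$, so $x$ is an
integer. The second sum shows that $r^{\gamma-\beta}$ divides $x$, and the
first that $|x|\le(t+1)M$.\qed
\end{proof}

\section{Hitting Set Construction} \label{hitting}

For a set $\pp$ of primes, let $\hit_\pp$ be the set of all $p$-th roots of
unity with $p\in\pp$. If $c=(c_j)$ is a nonzero rational tuple, its projective
height $H(c)$ is the value of $\max_j|c_j|$ once $c$ has been rescaled to a
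tuple of coprime integers.

\begin{theorem}[Hitting Set Construction] \label{hit_theorem}
Let $f\neq0$ be of the form~\eqref{expression}, and let $\pp$ be a nonempty
finite set of primes. If $f$ vanishes on $\hit_\pp$, then
$\prod_{p\in\pp}p\le B^m$, where one can take:
\begin{itemize}
\item[(i)] $B=d+2t+2$ and $m=t(4t+5)$, if $a\ne0$ or $b=0$;
\item[(ii)] $B=d+d'$ and $m=t$, if $a=0$ and $b\ne0$;
\item[(iii)] $B=d+t\log_2((t+1)M)$ and $m=t$, if $a=0$,
$b\in\qq\setminus\{0,\pm1\}$, and $c$ is rational with $H(c)\le M$.
\end{itemize}
\end{theorem}

\begin{proof}
In case~(iii), first rescale the $c_j$ to coprime integers. In all cases, make
the representation reduced. For each $p\in\pp$ the polynomial $X^p-1$ divides
$f$. Propositions~\ref{cyclic} and~\ref{monomial} give a list, independent of
$p$, of at most $m$ nonzero integers of absolute value at most $B$, one of
which is a multiple of $p$. Hence $\prod_{p\in\pp}p$ divides the product of
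this list.\qed
\end{proof}

It remains to compare these constants with those of~\cite{Koi09}. For $M\ge1$,
that paper uses the quantities
\begin{equation} \label{delta}
\delta=\frac{\log(t(t+1)M)}{\log C},
\qquad
T=(t+1)(\delta t+1)\log(d+t\delta).
\end{equation}
Logarithms may be read in base $2$ or $e$. The constant $C>1$ is a lower bound
for the heights of a family of algebraic numbers that includes
$1+e^{2\pi i/5}$. This number is a unit, and its conjugates have moduli
$\varphi,\varphi,1/\varphi,1/\varphi$, where $\varphi$ is the golden ratio. Its
height is therefore $\sqrt\varphi$. We allow any $C$ with
$1<C\le\sqrt\varphi$, which covers every constant admissible in~\cite{Koi09}.

\begin{corollary} \label{original_hit}
Let $\pp$ be a set of at least $T$ primes, all at least $5$. Then $\hit_\pp$ is
a hitting set for the polynomials~\eqref{expression} with $a$, $b$, $c$
rational, $\alpha_j\le d$, $H(c)\le M$ and $(a,b)\ne(0,\pm1)$. If moreover
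$|\pp|\ge(t+1)\log(d+d')$, it also hits those with $(a,b)=(0,\pm1)$ and
$\beta_j\le d'$.
\end{corollary}

\begin{proof}
By Theorem~\ref{hit_theorem} it is enough to check that $B^m<5^{|\pp|}$. The
bound on $C$ gives $\delta\ge\log_2((t+1)M)$ and $\delta\ge2.88$, and also
$\delta\ge7$ when $t\geq2$.

In case~(iii), and in case~(i) with $t\ge2$, we thus have $B\le d+t\delta$ and
$m\le(t+1)(\delta t+1)$, so $m\log_5B<T$. In case~(i) with $t=1$ we have
$d+4\le1.4(d+\delta)\le(d+\delta)^{4/3}$, so
\[
m\log_5B=9\log_5(d+4)<7.5\ln(d+\delta)<T .
\]
For $(a,b)=(0,\pm1)$ we use case~(ii). Either $d+d'\le1$ and the inequality is
trivial, or $t\log_5(d+d')<(t+1)\log(d+d')\le|\pp|$.\qed
\end{proof}

\section{Lower Bound Theorem} \label{lb_section}

We now obtain the main theorem of~\cite{Koi09}.

\begin{theorem}[Main Lower Bound] \label{main}
Let $\delta$ be as in~\eqref{delta}, and let $\pp$ be a finite set of primes,
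all at least $5$, with
\[
|\pp|\ge(t+1)\max\bigl(\log(d+d'),\ (\delta t+1)\log(d+t\delta)\bigr).
\]
Then no nonzero multiple of $\prod_{p\in\pp}(X^p-1)$ has a
representation~\eqref{expression} with $a$, $b$, $c$ rational, $\alpha_j\le d$,
$\beta_j\le d'$ and $H(c)\le M$.
\end{theorem}

\begin{proof}
Such a multiple vanishes on $\hit_\pp$, which is a hitting set for these
representations by Corollary~\ref{original_hit}.\qed
\end{proof}

Cases~(i) and~(ii) of Theorem~\ref{hit_theorem} cover all pairs $(a,b)$, and
they are all that Theorem~\ref{main} requires. Neither involves $M$, so the
theorem stays true with $M=1$ in~\eqref{delta} and with arbitrary real $a$, $b$
and $c_j$.

To prove Theorem~\ref{simple_lb}, let $N\ge2$ and apply these two cases to the
set of primes $p\le N$. This gives
$\sum_{p\le N}\log p\le t(4t+5)\log(d+d'+2t+2)$, and the left-hand side is
$\Omega(N)$ by Chebyshev's estimate.

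\section{Further Remarks} \label{remarks}

\begin{enumerate}
\item For rational coefficients, one point per prime is enough. If
$f(e^{2\pi i/p})=0$, then $X^p-1$ divides $(X-1)f$, which has the
form~\eqref{expression} with $2t+2$ terms. When $a\ne0$, this gives a hitting
set of $O(t^2\log(d+t))$ points, independent of $c$ and of the $\beta_j$.

\item Some dependence on $d$ is unavoidable in Theorem~\ref{hit_theorem}, since
$X^L-1$ vanishes on $\hit_\pp$ for $L=\prod_{p\in\pp}p$. The same polynomial
shows that $d'$ cannot be dropped when $(a,b)=(0,1)$.

\item The proof needs one variable $Y$ in which all the powers
$(a+bX)^{\beta_j}$ are monomials. It therefore does not address the question
raised in~\cite{Koi09} about sums $\sum_jc_jX^{\alpha_j}(a_j+b_jX)^{\beta_j}$,
where the linear factor varies with $j$.
\end{enumerate}

\end{document}
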